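# Gradings and outer automorphisms of Brauer tree algebras from one central element

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanic constructed a non-negative grading on every basic Brauer tree algebra, computed the outer automorphisms that fix the simple modules, and proved that the grading is unique up to graded Morita equivalence and rescaling. We give a short proof of all three results over an arbitrary field. The point is that the paths parallel to an arrow are its multiples by powers of one central element. Both classification problems then reduce to solving equations along a spanning tree of the quiver.

## 1. The theorem and its history

### Notation

Let $k$ be any field. Let $\Gamma$ be a Brauer tree with $e\ge1$ edges and exceptional vertex $o$ of multiplicity $m\ge1$. Put $m_o=m$, and $m_v=1$ for $v\ne o$. Let $V$ consist of $o$ and all vertices of valency at least two. The set $V$ spans a subtree of $\Gamma$ and contains an endpoint of every edge.

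The vertices of the quiver $Q$ are the edges of $\Gamma$. Each $v\in V$ contributes an oriented cycle $C_v$, with one arrow from each edge at $v$ to its predecessor in the cyclic order. Paths are composed from left to right. Let $c_{v,i}$ be the path going once around $C_v$ from $i$.

The basic Brauer tree algebra $A=A_\Gamma$ is $kQ$ modulo the relations

- $ab=0$, for arrows $a,b$ in different cycles;
- $c_{v,i}^{m_v}=c_{v',i}^{m_{v'}}$, when the edge $i$ joins $v,v'\in V$;
- $c_{v,i}^{m_v}a=0$, for all arrows $a$.

If $o$ is a leaf, then $C_o$ is a loop. We keep this loop even when $m=1$, where it may be a redundant generator.

Write $e_i$ for the trivial paths, $s_i=c_{v,i}^{m_v}$, and $J=\operatorname{rad}A$, so that $A/J\cong k^e$. The usual basis of $A$ consists of the $e_i$, the $s_i$, and the proper nontrivial initial subpaths of the $c_{v,i}^{m_v}$. The $s_i$ are central and span $\operatorname{soc}A$.

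Let $\operatorname{Aut}^K(A)$ be the group of $k$-algebra automorphisms fixing each simple module up to isomorphism. Equivalently, these are the automorphisms inducing the identity on $A/J$. Put $\operatorname{Out}^K(A)=\operatorname{Aut}^K(A)/\operatorname{Inn}(A)$.

A *grading* is any $\mathbb Z$-grading of the $k$-algebra $A$. We do not assume that the $e_i$ or the arrows are homogeneous. Given a complete set of primitive orthogonal idempotents $f_i$ of degree zero and integers $n_i$, the corresponding *shift* of the grading adds $n_i-n_j$ to all degrees in $f_iAf_j$. This is the grading on $\operatorname{End}_A(\bigoplus_i Af_i\langle n_i\rangle)^{\rm op}$. Two gradings are *graded Morita equivalent* if one is isomorphic, as a graded algebra, to a shift of the other [3, Definition 11.1].

Define the *Green degrees* $\gamma(a)$ of the arrows as follows.

- The arrow of $C_o$ ending at $j$ has degree equal to the number of edges in the branch of $\Gamma$ at $o$ that begins with $j$, counting $j$.
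- For $v\ne o$, the arrow of $C_v$ starting at the edge from $v$ towards $o$ has degree $me$. The other arrows of $C_v$ have degree $0$.

### Statement

**Theorem.**

**(a)** *The degrees $\gamma$ define a non-negative grading on $A$, with socle in degree $me$.*

**(b)** *In every grading on $A$, the socle lies in a single degree $md$, with $d\in\mathbb Z$. Two gradings are graded Morita equivalent if and only if they have the same $d$. There is a grading $\delta$ with $d=1$. Hence every grading is graded Morita equivalent to exactly one of its rescalings $d\delta$, $d\in\mathbb Z$.*

**(c)** *$\operatorname{Out}^K(A)\cong\operatorname{Aut}\bigl(k[x]/(x^{m+1})\bigr)$. For algebraically closed $k$, this is an isomorphism of algebraic groups.*

**(d)** *Let $B$ be the Brauer star algebra of type $(m,e)$, graded by path length. Let $T=\bigoplus_iT_i$ be a direct sum of bounded complexes of finitely generated graded projective $B$-modules. Suppose that $\operatorname{End}_{K^b(B)}(T)^{\rm op}\cong A$ as ungraded algebras, with the projection onto $T_i$ corresponding to $e_i$. Then, after shifting the gradings of the $T_i$, this endomorphism algebra is isomorphic to $(A,\gamma)$ as a graded algebra.*

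Part (d) applies to the Green's walk tilting complex of Schaps and Zakay-Illouz [9], recalled in [3, §4.1]. That its ungraded endomorphism algebra is $A^{\rm op}$ is their result, which is also an input in [3]. Its summands are stalk complexes or two-term complexes whose differential is multiplication by a path, so they can be graded.

### Previous proofs

For algebraically closed fields of positive characteristic, the results are due to Bogdanic [3].

- Parts (a) and (d), for the Green's walk complex, are his Theorem 4.3 and Lemmas 4.5, 4.7 and 4.9. He computes graded morphisms between the summands of the complex in four cases.
- Part (c) is his Theorem 11.5. He reduces to the Brauer line using Rickard's derived equivalences [5] and a theorem of Linckelmann on the invariance of $\operatorname{Out}^K$. He then calculates the coefficients of a general automorphism. The case $m=1$ goes back to Rouquier and Zimmermann [8].
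- Uniqueness up to graded Morita equivalence and rescaling is his Theorem 11.8. It is deduced from (c), conjugacy of maximal tori, and Rouquier's classification of gradings by cocharacters of $\operatorname{Out}(A)$ [7].

Later work gives other routes. Antipov and Zvonareva [1, Theorem 1.1] compute the rank of a maximal torus of $\operatorname{Out}^0$ for non-local Brauer graph algebras other than caterpillars. For trees the rank is one, so Rouquier's classification again gives uniqueness. Volkov and Zvonareva [10] treat the outer automorphisms of self-injective Nakayama algebras, including the star. Passing from the star to other trees again requires an invariance theorem.

### What is new

The contribution is the proof. Parts (a)–(c) are proved directly on the given tree, using only the path basis and lifting of idempotents modulo a nilpotent ideal. No derived equivalences, invariance theorems, maximal tori or cocharacters are needed, and (b) does not depend on (c). Part (d) follows from (b) by a trace argument, without computing any morphism between summands.

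The proof also works over every field, identifies the isomorphism in (c) as restriction to a central subalgebra, and treats all the complexes in (d) at once.

Several ingredients are familiar. Lemma 1 is an analogue, over a central subalgebra, of the "constricted" condition of Bardzell and Marcos [2]. Lemma 3 is the standard spanning-tree argument from covering theory. Homogeneity of the radical and the existence of homogeneous idempotents are classical [4], and we include the short argument needed here. The trace argument is a graded form of the fact that derived equivalence preserves symmetric algebras [6].

## 2. The central element

Put
$$z=\sum_{i\text{ at }o}c_{o,i},\qquad R=k[z]\subseteq A .$$
The element $z$ commutes with the $e_i$ and with the arrows of $C_o$. It annihilates every other arrow on both sides. Hence $z$ is central.

Since $z^m=\sum_{i\text{ at }o}s_i$ is nonzero and $z^mJ=0$, we have $R\cong k[x]/(x^{m+1})$. For $u\in R$, let $\bar u\in k$ be its constant term. Then $us_i=\bar us_i$.

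**Lemma 1.** *For every arrow $a:i\to j$, we have $e_iJe_j=Ra$.*

*Proof.* Let $a$ lie in $C_v$. A nonzero path stays in one cycle, and two distinct edges of a tree share at most one endpoint. So if $i\ne j$, every nonzero path from $i$ to $j$ has the form $c_{v,i}^{\,r}a$. This equals $z^ra$ if $v=o$, and it is zero for $r\ge1$ if $v\neq o$.

If $i=j$, then $v=o$ is a leaf and $a=z$. In this case $e_iJe_i$ has basis $a,a^2,\dots,a^m=s_i$. ∎

**Lemma 2.** *Choose $u_a\in R$ for each arrow $a$, and put $u_v=\prod_{a\in C_v}u_a$. The assignment*
$$e_i\mapsto e_i,\qquad a\mapsto u_aa \tag{1}$$
*defines an automorphism of $A$ if and only if the scalars $\bar u_v^{\,m_v}$, $v\in V$, are all equal and nonzero. This automorphism sends $z$ to $u_oz$. Every automorphism fixing all the $e_i$ has this form.*

*Proof.* Since the $u_a$ are central, (1) sends each path to a multiple of itself, so it respects the zero relations. It sends $c_{v,i}$ to $u_vc_{v,i}$, and hence sends $c_{v,i}^{m_v}$ to $\bar u_v^{\,m_v}s_i$. As $V$ spans a connected subtree, the remaining relations are respected exactly when these scalars all agree.

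The resulting endomorphism acts on the socle by this common scalar. Every nonzero ideal meets the socle, so the endomorphism is bijective exactly when the scalar is nonzero. The formula for $z$ follows from the one for $c_{o,i}$. The last assertion follows from Lemma 1. ∎

**Lemma 3.** *Label the arrows of $Q$ by elements $h_a$ of an abelian group, so that the product around each $C_v$ is $1$. Then there are group elements $g_i$ with $h_a=g_ig_j^{-1}$ for every arrow $a:i\to j$.*

*Proof.* Delete one arrow from each $C_v$. The remaining graph is connected and has $e$ vertices. Its number of arrows is
$$\sum_{v\in V}(\operatorname{val}v-1)=2e-(e+1)=e-1,$$
because the vertices outside $V$ would contribute zero. So it is a tree, and we can solve the equations successively along it. The equation for each deleted arrow follows from the condition on its cycle. ∎

We also use a standard observation. If $f_i$ are orthogonal idempotents with $f_i\equiv e_i\pmod J$, then $g=\sum_ie_if_i$ lies in $1+J$ and satisfies $gf_i=e_if_i=e_ig$. Thus
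$$gf_ig^{-1}=e_i\quad\text{for all }i. \tag{2}$$

## 3. Gradings: proof of (a) and (b)

Assign an integer $w(a)$ to each arrow, and put $w_v=\sum_{a\in C_v}w(a)$. Call $w$ *balanced* if
$$w_v=m\,w_o\qquad\text{for all }v\in V\setminus\{o\}.$$
The defining relations are then homogeneous. So $w$ defines a grading on $A$, with socle in degree $mw_o$.

The branches at $o$ partition the edges of $\Gamma$, so $\gamma_o=e$. By definition, $\gamma_v=me$ for $v\ne o$. Hence $\gamma$ is balanced, which proves **(a)**.

Now mark one arrow in each cycle. Let $\delta$ be $1$ on the marked arrow of $C_o$, $m$ on the other marked arrows, and $0$ elsewhere. For each $d\in\mathbb Z$, the function $d\delta$ is balanced and puts the socle in degree $md$.

Let $A=\bigoplus_nA_n$ be an arbitrary grading. We first transport it along automorphisms to a grading given by a balanced $w$.

**Step 1: the idempotents.** A homogeneous element of nonzero degree is nilpotent, because $A$ is finite-dimensional. It therefore lies in $J$, because $A/J\cong k^e$. So $J$ contains $\bigoplus_{n\ne0}A_n$. It follows that $J$ is a graded subspace, and that $A_0\to A/J$ is surjective with nilpotent kernel.

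Lift the $e_i+J$ to orthogonal idempotents of $A_0$. After conjugating the grading as in (2), we may assume that all $e_i$ lie in $A_0$.

**Step 2: the arrows.** For each arrow $a:i\to j$, the space $Ra=e_iJe_j$ is now graded. It therefore contains a homogeneous element outside its proper subspace $zRa$. After scaling, this element is $u_aa$ with $\bar u_a=1$.

By Lemma 2, the assignment $a\mapsto u_aa$ is an automorphism fixing the $e_i$. Pulling the grading back along it, we may assume that every arrow $a$ is homogeneous, say of degree $w(a)$.

The nonzero element $s_i$ has degree $m_vw_v$ for each endpoint $v\in V$ of $i$. As $V$ spans a connected subtree, $w$ is balanced. In particular, the socle lies in degree $md$, where $d=w_o$.

**Step 3: comparison.** Suppose that $w$ and $w'$ are balanced and have the same $d$. Then $w'-w$ sums to zero around every $C_v$. Lemma 3, applied to $\mathbb Z$, gives integers $n_i$ with
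$$w'(a)=w(a)+n_i-n_j\qquad\text{for every arrow }a:i\to j .$$
Thus $w'$ is a shift of $w$.

Conversely, the socle is central, so it lies in $\bigoplus_if_iAf_i$ for any complete set of orthogonal idempotents $f_i$. Its degree is therefore unchanged by shifts. It is also preserved by graded isomorphisms. This proves **(b)**. ∎

## 4. Automorphisms: proof of (c)

By (2), every element of $\operatorname{Aut}^K(A)$ is the composite of an inner automorphism and an automorphism fixing the $e_i$. Inner automorphisms fix the central subalgebra $R$ pointwise. Automorphisms fixing the $e_i$ preserve $R$, by Lemma 2. Restriction therefore gives a homomorphism
$$\rho:\operatorname{Out}^K(A)\longrightarrow\operatorname{Aut}(R).$$

**Surjectivity.** An automorphism $\theta$ of $R$ sends $z$ to $uz$, where
$$u=\lambda_1+\lambda_2z+\dots+\lambda_mz^{m-1},\qquad \lambda_1\ne0.$$
Multiply the marked arrow of $C_o$ by $u$ and the other marked arrows by $\lambda_1^m$. Fix the remaining arrows and the $e_i$. By Lemma 2, this defines $\varphi_\theta\in\operatorname{Aut}^K(A)$ restricting to $\theta$.

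**Injectivity.** Suppose that an automorphism $\varphi$ of the form (1) fixes $z$. The $u_a$ are units, by Lemma 2. We adjust them, without changing $\varphi$, so that every $u_v$ equals $1$.

From $u_oz=z$ we get $u_o\in1+kz^m$. Since $z^m$ annihilates all arrows, we may divide one $u_a$ on $C_o$ by $u_o$. This makes $u_o=1$.

For arrows outside $C_o$ we have $za=0$, so we may take $u_a\in k^\times$. Lemma 2 then gives $u_v=\bar u_o^{\,m}=1$ for $v\ne o$.

Lemma 3, applied to $R^\times$, now gives $g_i\in R^\times$ with $u_a=g_ig_j^{-1}$ for every arrow $a:i\to j$. Hence $\varphi$ is conjugation by the unit $\sum_ig_ie_i$.

So $\rho$ is an isomorphism. Both restriction and $\theta\mapsto\varphi_\theta$ are given by polynomials in the coordinates. Over an algebraically closed field, $\rho$ and its inverse are therefore morphisms of algebraic groups. This proves **(c)**. ∎

## 5. Transfer from the star: proof of (d)

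Give $A$ the grading induced by $T$. The $e_i$ have degree zero, so Step 1 is unnecessary, and the automorphism in Step 2 fixes them. Replacing each $T_i$ by $T_i\langle n_i\rangle$ performs the shift in Step 3. It therefore suffices to show that $\operatorname{soc}A$ lies in degree $me$.

Let $t:B\to k$ take the value $1$ on paths of length $me$ and $0$ on shorter paths. The form $(x,y)\mapsto t(xy)$ is symmetric and nondegenerate, since it pairs each path with its complement in a closed path of length $me$.

Write each term $P$ of $T$ as a sum of shifted modules $Be_j$. For an endomorphism $f$ of $P$, let $t_P(f)$ be the sum of the values of $t$ on the diagonal entries of its matrix. Shifts do not change the degrees of diagonal entries, so $t_P$ vanishes outside internal degree $me$. Entry by entry, we also see that
$$(f,g)\longmapsto t_P(gf)=t_{P'}(fg)$$
is a perfect pairing between $\operatorname{Hom}_B(P,P')$ and $\operatorname{Hom}_B(P',P)$.

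Let $\mathcal E^r=\bigoplus_p\operatorname{Hom}_B(T^p,T^{p+r})$ be the endomorphism complex of $T$, with differential $Df=\partial_Tf-(-1)^rf\partial_T$. Define
$$\tau(f)=\sum_p(-1)^p\,t_{T^p}(f^p)\qquad(f\in\mathcal E^0).$$
Then $\tau(fg)=(-1)^r\tau(gf)$ is a perfect pairing between $\mathcal E^r$ and $\mathcal E^{-r}$. In particular, for $h\in\mathcal E^{-1}$,
$$\tau(Dh)=\tau(\partial_Th)+\tau(h\partial_T)=0.$$
Applying this to $fh$, with $f\in\mathcal E^0$, gives $\tau(f\,Dh)=-\tau(Df\,h)$. Thus the chain maps in $\mathcal E^0$ form the orthogonal complement of the null-homotopic maps.

Consequently $\tau$ descends to a linear form on $A$ for which $(x,y)\mapsto\tau(xy)$ is nondegenerate. Since $s_iA=ks_i$, this forces $\tau(s_i)\ne0$. But $s_i$ is homogeneous by (b), and $\tau$ vanishes outside degree $me$. So $s_i$ has degree $me$, which proves **(d)**. ∎

## 6. Two consequences

Each cycle has at most $e$ arrows, so there is a balanced $w$ with $w_o=e$ and $w(a)>0$ for all $a$. By Step 3 it is a shift of $\gamma$. This recovers the positive gradings of [3, §9].

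When $m=1$, any vertex may be declared exceptional. All the resulting Green gradings have socle in degree $e$, so they are graded Morita equivalent by (b). This is the phenomenon discussed in [3, §10].
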